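\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\title{Identifiability in Exploratory Bi-factor Analysis:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exploratory bi-factor analysis learns the clusters of variables, together with the model parameters, from a covariance matrix. For correlated group factors, \citet{qiao2024} gave sufficient conditions for the solution to be unique. However, one of their conditions assumes that the unique variances are already identified, and the other is not necessary. In this paper, we remove the first condition and obtain explicit conditions that are both necessary and sufficient. The characterisation holds whenever $m\notin\{3,4\}$, where $m$ is the least number of variables whose deletion makes the general and group loadings proportional in every cluster. Counterexamples show that neither excluded value can be added, and we prove that identifiability can nevertheless be decided in polynomial time for every $m$. With no restriction on $m$, we also give exact conditions for identifiability when the unique variances are known, for generic identifiability, and for local identifiability. The last result closes the gap left by \citet{fang2021} for the confirmatory model with nonzero group loadings.

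\bigskip
\noindent
Keywords: Bi-factor model, exploratory bi-factor analysis, identifiability, equivalent models, unique variances
\end{abstract}

\section{Introduction}\label{sec:intro}

The bi-factor model \citep{holzinger1937} explains a set of observed variables by one general factor and several group factors, each attached to its own cluster of variables. It is a standard tool of psychological measurement; see \citet{reise2012} for a review. When the clusters are unknown, they may be estimated by rotation \citep{jennrich2012} or by constrained optimisation \citep{qiao2024}. Either approach presupposes that the covariance matrix determines the clusters and the parameters.

Most results on this question treat the clusters as known. \citet{fang2021} characterised identifiability for uncorrelated group factors. For the extended model, whose group factors may correlate, they gave necessary conditions and sufficient conditions, and pointed out a gap between them. \citet{sturma2025} gave graphical criteria for the generic identifiability of sparse models with uncorrelated factors. \citet{cui2026} characterised the block designs and orthogonality constraints that remove rotational indeterminacy. Their design is known and their factor scores are parameters, so there are no unique variances to separate. For unknown clusters, \citet{qiao2025} studied hierarchical models with orthogonal factors. To our knowledge, the strongest general result for unknown clusters and correlated group factors is Theorem~1 of \citet{qiao2024}.

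However, that theorem has two limitations. First, it assumes that all bi-factor representations of the covariance matrix share the same unique variances. The usual way to verify this, Theorem~5.1 of \citet{anderson1956}, needs three variables in every cluster. The model fitted in \citet{qiao2024} has smaller clusters, and it required a separate theorem that also restricts the competing models. Second, its other condition is stronger than needed, so the theorem does not tell us which models are unidentifiable.

This paper makes four contributions. First, we find the exact condition for identifiability when the unique variances are known (Theorem~\ref{thm:rot}). Second, and this is the main result, we drop that assumption (Theorem~\ref{thm:main}). Four explicit conditions are always necessary, and they are sufficient unless the loadings are exactly three or four variables away from being proportional. In those two cases the question reduces to one about eight unique variances, whatever the size of the model. Third, we list all cluster sizes for which the model is generically identifiable (Theorem~\ref{thm:generic}). Finally, we characterise local identifiability, which coincides with identifiability under known clusters (Theorem~\ref{thm:local}).

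Section~\ref{sec:id} states the results. Section~\ref{sec:ex} gives examples showing their sharpness, Section~\ref{sec:real} applies them to a personality scale, and Section~\ref{sec:diss} discusses what remains open. The proofs are in the appendix.

\section{Identifiability of the Exploratory Bi-factor Model}\label{sec:id}

\subsection{Bi-factor Model Structure and Notation}

We use the parameter space of \citet{qiao2024}, with the factors numbered $0,1,\ldots,G$. The covariance matrix of $J$ variables is
$$\Sigma=\Lambda\Phi\Lambda^\top+\Psi .$$
Each row of the $J\times(G+1)$ matrix $\Lambda$ has at most one nonzero entry outside column $0$. The matrix $\Phi$ is a positive definite correlation matrix under which factor $0$ is uncorrelated with the others, and $\Psi$ is diagonal. Remark~\ref{rmk:positive} treats the additional requirement that $\Psi$ be positive definite.

Let $(\Lambda^*,\Phi^*,\Psi^*)$ be the true parameters. As in \citet{qiao2024}, the true clusters $\B_g=\{j:\lambda^*_{jg}\ne0\}$, $g=1,\ldots,G$, are nonempty and partition the variables. We write $g(j)$ for the group of variable $j$, $n_g=|\B_g|$, and $\phi_{gh}$ for the entries of $\Phi^*$.

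A \emph{competitor} is any triple $(\Lambda,\Phi,\Psi)$ in the parameter space with the true covariance matrix. It may have different clusters, clusters of size one, unused factors, and variables with no group loading. It is \emph{equivalent} to the truth if it arises from the truth by relabelling group factors and changing the signs of factors. The model is \emph{identifiable} if every competitor is equivalent to the truth.

The conditions involve $\Lambda^*$ only through the clusters and the loading ratios
$$a_j=\lambda^*_{j0}/\lambda^*_{j,g(j)} .$$
Let $r_g$ be the number of distinct ratios in $\B_g$. Then $\cH=\{g:r_g\geq2\}$ is the set of groups whose general and group loadings are linearly independent. Define
$$m=\sum_{g=1}^G\Big(n_g-\max_{t}|\{j\in\B_g:a_j=t\}|\Big)\ \geq\ \sum_{g=1}^G(r_g-1).$$
Thus $m$ is the least number of variables that must be deleted for the loadings to satisfy the proportionality constraints of a higher-order model \citep{schmid1957,yung1999}. If no ratios within a cluster are tied, then $m=J-G$.

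Dividing each variable by its true group loading does not affect identifiability, so the conditions and proofs take all true group loadings to be one. We regard the true factors $F_0,\ldots,F_G$ as a basis of a Euclidean space $E$ whose inner product is covariance. The common part of variable $j$ is then
$$v_j=a_jF_0+F_{g(j)} .$$
The \emph{residual} of a vector on another vector, or on a subspace, is its component orthogonal to that vector or subspace.

\subsection{Known Unique Variances}

\begin{condition}\label{c:ratio}
Either $|\cH|\geq3$, or $|\cH|=2$ and $r_g\geq3$ for some $g$.
\end{condition}

\begin{theorem}\label{thm:rot}
Every competitor with $\Psi=\Psi^*$ is equivalent to the truth if and only if Condition~\ref{c:ratio} holds.
\end{theorem}

Appendix~\ref{app:rot} contains the proof.

\begin{remark}
Theorem~1 of \citet{qiao2024} assumes that all competitors have $\Psi=\Psi^*$, that $|\cH|\geq2$, and that $r_g=n_g\geq3$ for some $g$. It is therefore a special case of Theorem~\ref{thm:rot}. In particular, their Condition~3 (all $n_g\ge3$ and $|\cH|\geq3$), which they use only to obtain $\Psi=\Psi^*$, gives identifiability by itself.
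\end{remark}

\subsection{Unknown Unique Variances}

Three further conditions are needed when $\Psi$ is free. The first is Condition E1N of \citet{fang2021}, who showed that it is necessary.

\begin{condition}\label{c:size}
For every $g$, $n_g\geq2$. If $n_g=2$, then $\phi_{gh}\neq0$ for some $h\neq g$.
\end{condition}

The next condition excludes a continuous change of the general factor.

\begin{condition}\label{c:lin}
Every solution $(\theta_1,\ldots,\theta_G)$, $(\sigma_g)_{g\in\cH}$ of the linear system
\begin{equation}\label{eq:lin}
\theta_h=\sigma_g\phi_{gh}\qquad\text{for all }g\in\cH\text{ and }h\in\{1,\ldots,G\}\text{ such that }h\neq g\text{ or }n_g\geq3
\end{equation}
has $\theta=0$.
\end{condition}

The last condition excludes a discrete change, in which a few variables form new clusters while the two-variable clusters adjust their unique variances. A nonzero $\xi\in E$ is a \emph{centre} of a set $\cG$ of groups if the nonzero residuals on $\xi$ of the vectors $v_j$, $g(j)\in\cG$, lie on at most $|\cG|$ lines through the origin. The variables whose nonzero residuals lie on one line form a \emph{new cluster}. For example, $F_0$ is always a centre, and its new clusters are the true ones.

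Let $\T$ be a nonempty proper subset of $\cH$ with $n_g=2$ for all $g\in\T$, and let $\xi\neq\pm F_0$ be a unit vector. Put $\Pi=\spn(F_0,\xi)$, and let $\eta\in\Pi$ be a unit vector orthogonal to $\xi$. We call $(\T,\xi)$ a \emph{regrouping} if the following hold.
\begin{enumerate}
\item[(R1)] $\xi$ is a centre of the groups outside $\T$.
\item[(R2)] For $g\in\T$, the residual $e_g$ of $F_g$ on $\Pi$ is orthogonal to $F_h$ for all $h\neq g$.
\item[(R3)] For $g\in\T$, the product $\pi_g=\prod_{j\in\B_g}\ip{v_j}{\eta}$ is nonzero, and the matrix
$$\diag\big(\|e_g\|^2/\pi_g:g\in\T\big)+\kappa\mathbf 1\mathbf 1^\top$$
is positive definite. Here $\kappa$ is the squared distance from $\eta$ to the span of $\xi$ and of those $v_j$ that belong to new clusters of size at least two in (R1).
\end{enumerate}

\begin{condition}\label{c:regroup}
There is no regrouping.
\end{condition}

\begin{theorem}\label{thm:main}
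\leavevmode
\begin{enumerate}
\item[(a)] Conditions~\ref{c:ratio}--\ref{c:regroup} are necessary for identifiability.
\item[(b)] If $m\notin\{3,4\}$, the model is identifiable if and only if Conditions~\ref{c:ratio}--\ref{c:regroup} hold.
\item[(c)] For any $m$, under Conditions~\ref{c:ratio}--\ref{c:regroup}, an inequivalent competitor differs from the truth in at least one and at most eight unique variances. For arbitrary rational $\Lambda^*$ and $\Phi^*$, identifiability can be decided in time polynomial in their bit size.
\end{enumerate}
\end{theorem}

The theorem is proved in Appendices~\ref{app:nec}--\ref{app:main}. Examples~\ref{ex:three} and~\ref{ex:four} show that part (b) is false for $m=3$ and for $m=4$. The next result, proved in Appendix~\ref{app:nec}, shows that Condition~\ref{c:regroup} is usually automatic and otherwise amounts to a finite check.

\begin{proposition}\label{prop:finite}
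Suppose that Conditions~\ref{c:size} and~\ref{c:lin} hold and that $(\T,\xi)$ is a regrouping. Then $r_g\leq2$ for all $g$, and $|\cH\setminus\T|\leq2$. For any $g\in\T$, the plane $\Pi$ is spanned by $F_0$ and the projection of $F_g$ on the span of the other group factors. The vector $\xi$ spans $\Pi\cap\spn(v_k,v_l)$ for two variables $k,l$ in different clusters. Hence there are at most $G^2J^2$ candidates for $(\T,\pm\xi)$.
\end{proposition}

\begin{remark}\label{rmk:lin}
Condition~\ref{c:lin} holds if two groups in $\cH$ have three or more variables, because $\theta$ would be a multiple of two different rows of a positive definite matrix. It fails if $|\cH|\leq1$, as one may take $\theta_h=\phi_{gh}$ with $\cH\subset\{g\}$. It can also fail in arbitrarily large models. If all $n_g=2$ and $\phi_{gh}=\gamma_g\gamma_h$ for $g\ne h$, with $\gamma\neq0$, then $\theta=\sigma=\gamma$ solves \eqref{eq:lin}. For instance, a model with two variables per cluster and equal positive group correlations is never identifiable.
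\end{remark}

Theorem~\ref{thm:main}, Proposition~\ref{prop:finite} and Remark~\ref{rmk:lin} together give a simple rule.

\begin{corollary}\label{cor:rule}
Suppose that $m\geq5$, that two groups in $\cH$ have at least three variables each, and that $r_g\geq3$ for some $g$. Then the model is identifiable if and only if Condition~\ref{c:size} holds.
\end{corollary}

Outside an explicit set of Lebesgue measure zero, only the cluster sizes matter.

\begin{theorem}\label{thm:generic}
The model is never identifiable in the following cases: $G=1$; some $n_g=1$; $G=2$ and some $n_g=2$; $G=3$ and all $n_g=2$. For all other cluster sizes, it is identifiable whenever the ratios within each cluster are distinct and every square submatrix of $(\phi_{gh})_{g,h\geq1}$ is nonsingular.
\end{theorem}

The proof is in Appendix~\ref{app:generic}. The two nondegeneracy assumptions concern the true parameters only.

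\subsection{Known Clusters and Local Identifiability}

The model is \emph{identifiable with known clusters} if every competitor with $\lambda_{jg}=0$ for all $g\geq1$ and $j\notin\B_g$ is equivalent to the truth. It is \emph{locally identifiable} if the truth is the only competitor in some neighbourhood of it.

Call $v_j$ \emph{repeated} if $v_j=v_k$ for some $k\neq j$. Call a group $g\in\cH$ \emph{thin} if all but one of its variables share a ratio, or if $n_g=3$ and $\phi_{gh}=0$ for all $h\neq g$.

\begin{condition}\label{c:thin}
If $\cH$ consists of exactly two groups $g,h$ and both are thin, then every $z\in\spn(F_0,F_g,F_h)$ that is orthogonal to all repeated vectors is orthogonal to $F_0$.
\end{condition}

\begin{theorem}\label{thm:local}
For all values of the true parameters, the following are equivalent: (i) the model is identifiable with known clusters; (ii) it is locally identifiable; (iii) Conditions~\ref{c:size}, \ref{c:lin} and~\ref{c:thin} hold.
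\end{theorem}

The proof is in Appendix~\ref{app:local}.

\begin{remark}
For models in which every variable has a nonzero group loading, Theorem~\ref{thm:local} closes the gap between the sufficient conditions E1S--E3S and the necessary conditions E1N--E2N of \citet{fang2021}. Condition~\ref{c:thin} extends to correlated factors the two-group obstruction behind their Condition P2.
\end{remark}

\begin{remark}\label{rmk:positive}
Suppose that $\Psi^*$ and all competing $\Psi$ must be positive definite. Every sufficiency statement remains true. The competitors constructed when Condition~\ref{c:ratio}, \ref{c:size}, \ref{c:lin} or~\ref{c:thin} fails have $\Psi$ equal or arbitrarily close to $\Psi^*$. Hence Theorems~\ref{thm:rot}, \ref{thm:generic} and~\ref{thm:local} and Corollary~\ref{cor:rule} are unchanged. In Theorem~\ref{thm:main}(a) and (b), a regrouping must also satisfy the inequalities in Remark~\ref{rmk:ineq}.
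\end{remark}

\section{Numerical Examples}\label{sec:ex}

The first example shows that Condition~\ref{c:regroup} does not follow from the other conditions, however large $m$ is.

\begin{example}
Let $G\geq4$, and let each cluster have two variables with ratios $1$ and $2$, so that $m=G$. Let $F_1\perp F_2$. For $g\geq3$ let $F_g=(F_1-F_2)/2+e_g$, where the $e_g$ have variance $1/2$ and are orthogonal to each other and to $F_0,F_1,F_2$. Conditions~\ref{c:ratio} and~\ref{c:size} hold. In \eqref{eq:lin}, $\theta_2=\sigma_1\phi_{12}=0$ forces $\sigma_3=\sigma_4=0$ and hence $\theta=0$, so Condition~\ref{c:lin} holds. However, $\T=\{3,\ldots,G\}$ and $\xi=(F_1-F_2)/\sqrt2$ form a regrouping, with $\eta=F_0$ and $\pi_g=2$. Its new clusters pair the variables of $\B_1\cup\B_2$ that have the same ratio.
\end{example}

The next two examples satisfy Conditions~\ref{c:ratio}--\ref{c:thin} but are not identifiable. Their loadings are given without rescaling, and all unique variances in them are positive.

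\begin{example}[$m=3$]\label{ex:three}
Let $\B_1=\{1,2,3\}$, $\B_2=\{4,5,6\}$ and $\phi_{12}=1/2$. Take general loadings $(7,5,5,8,1,1)$, group loadings $(1,3,11,4,2,2)$, and all variances equal to $150$. Then
$$\Sigma_{13}=\Sigma_{24}=46,\quad \Sigma_{14}=\Sigma_{23}=58,\quad \Sigma_{1j}=\Sigma_{2j}=8,\quad \Sigma_{3j}=\Sigma_{4j}=16\quad(j=5,6).$$
So $\Sigma$ is invariant under the permutation $(1\,2)(3\,4)$, which produces a competitor with clusters $\{1,2,4\}$ and $\{3,5,6\}$. Condition~\ref{c:lin} holds by Remark~\ref{rmk:lin}, and Condition~\ref{c:regroup} holds because no cluster has size two.
\end{example}

\begin{example}[$m=4$]\label{ex:four}
Let the clusters be $\{1,2\}$, $\{3,4\}$, $\{5,6,7\}$, with $\phi_{12}=-1/2$ and $\phi_{13}=\phi_{23}=0$. Take general loadings $(1,1,1,1,2,2,2)$, group loadings $(6,2,2,6,1,2,3)$, and all variances equal to $40$. The same $\Sigma$ is obtained from the clusters $\{1,4\}$, $\{2,3\}$, $\{5,6,7\}$, with general loadings $(2,2,2,2,1,1,1)$, group loadings
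$$\big(\sqrt{21},\ \sqrt5,\ -\sqrt5,\ -\sqrt{21},\ \sqrt{10/3},\ \sqrt{15/2},\ \sqrt{54/5}\big),$$
correlation $9/\sqrt{105}$ between the first two group factors, and the other correlations zero. In \eqref{eq:lin}, $\theta=(0,0,\sigma_3)$ and $\theta_3=\sigma_1\phi_{13}=0$, so Condition~\ref{c:lin} holds. Condition~\ref{c:regroup} follows from Proposition~\ref{prop:finite}, since $r_3=3$.
\end{example}

\section{Real Data Example}\label{sec:real}

\citet{qiao2024} fitted a model with seven group factors to a 24-item Extraversion scale. Its clusters have sizes $5,2,4,5,4,2,2$. Their Theorem~2 establishes uniqueness for this structure among competitors with at least two variables per cluster. It also requires every square submatrix of the group correlation matrix to be nonsingular, both for the truth and for the competitor.

Corollary~\ref{cor:rule} removes these restrictions. In the reported solution, the ratios for the first group factor are $3.27$, $1.52$, $1.30$, $1.17$ and $1.02$, and those for the third are $1.40$, $1.33$, $0.61$ and $0.55$. These two clusters alone give $m\geq7$. Each of the three factors with two variables has correlation $0.51$ with another group factor, so Condition~\ref{c:size} holds. The model is therefore identifiable at the reported values among all bi-factor models with at most seven group factors.

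\section{Discussions}\label{sec:diss}

We have characterised identifiability of the exploratory bi-factor model without assuming that the unique variances are identified. In the setting of Corollary~\ref{cor:rule}, which covers typical applications, not knowing the clusters costs nothing: the condition already necessary for confirmatory analysis is sufficient for exploratory analysis.

The results have two limitations. First, for $m\in\{3,4\}$ we do not have a closed-form criterion for global identifiability at every parameter value. Theorems~\ref{thm:generic} and~\ref{thm:local} settle the generic and local questions, and Theorem~\ref{thm:main}(c) gives an exact test, but the degree of its polynomial running time is too high for practical use. Second, every true variable is assumed to have a nonzero group loading, although competitors are not so restricted. True models in which some variables measure only the general factor remain to be studied.

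\appendix
\numberwithin{equation}{section}

\section{Technical Proofs}

Three elementary facts are used throughout. If $\cH\neq\emptyset$, the $v_j$ span $E$. Two of the $v_j$ are proportional only if they are equal, and there are $\sum_g r_g$ distinct ones. Finally, suppose that $c,\beta\in\mathbb R^J$, a map $h$ from the variables to $\{1,\ldots,G\}$, and a positive definite $G\times G$ matrix $\Gamma$ satisfy
\begin{equation}\label{eq:build}
\ip{v_i}{v_j}-c_ic_j=\beta_i\beta_j\Gamma_{h(i)h(j)}\qquad(i\neq j).
\end{equation}
Rescaling $\Gamma$ to a correlation matrix and choosing $\Psi$ to match the variances then gives a competitor with general loadings $c$. It is inequivalent to the truth if $c\neq\pm a$, where $a=(a_1,\ldots,a_J)^\top$.

\subsection{Proof of Theorem~\ref{thm:rot}}\label{app:rot}

\begin{lemma}\label{lem:centre}
Let $\xi$ be a centre of a set $\cG$ of groups with $\cG\cap\cH\neq\emptyset$. Then $\xi\in\spn(F_0,F_g:g\in\cG)$, and the residuals lie on exactly $|\cG|$ lines, which are linearly independent. If $\xi$ is not a multiple of $F_0$, one of the following holds:
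\begin{enumerate}
\item[(i)] $\cG\cap\cH=\{h\}$ and $\xi\in\spn(F_0,F_h)$;
\item[(ii)] $|\cG\cap\cH|\leq2$, $r_g\leq2$ for all $g\in\cG$, and $\xi\in\spn(v_k,v_l)$ for two variables in different clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
The $v_j$ with $g(j)\in\cG$ span the space $\spn(F_0,F_g:g\in\cG)$, of dimension $|\cG|+1$. This space is contained in the span of $\xi$ and at most $|\cG|$ lines, which proves the first assertion.

Write $\xi=\rho F_0+\sum_{g\in\cG}w_gF_g$, with some $w_g\neq0$, and put $s=\sum_{g\in\cG}(r_g-1)\geq1$. There are $|\cG|+s$ distinct vectors $v_j$, and two of them have linearly dependent residuals exactly when their span contains $\xi$. This must happen for some pair, so at most two of the $w_g$ are nonzero.

Suppose that only $w_h$ is nonzero. Each distinct vector outside $\B_h$ then has a residual line of its own. If some residual in $\B_h$ is nonzero, counting lines gives $r_g=1$ for all $g\in\cG\setminus\{h\}$, which is (i). Otherwise all vectors in $\B_h$ are proportional to $\xi$, so $r_h=1$, and counting gives $s=1$. Then (ii) holds.

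Suppose that $w_h$ and $w_k$ are nonzero, with $h\ne k$ and $r_h\leq r_k$. No residual vanishes. Distinct vectors share a line only if they are $v_i,v_j$ with $i\in\B_h$, $j\in\B_k$ and $w_ha_i+w_ka_j=\rho$. This equation matches ratios one to one, so there are at least $|\cG|+s-r_h$ lines. Hence $r_h+r_k-2\leq s\leq r_h$. Thus either $s=1$, or $s=r_h=r_k=2$, and (ii) holds.
\end{proof}

Assume Condition~\ref{c:ratio}, and let a competitor have $\Psi=\Psi^*$. The common parts of the variables have the same Gram matrix, of rank $G+1$, in both models. We may therefore place the competitor's factors in $E$ so that its common parts are the $v_j$. Its general factor is a centre of $\{1,\ldots,G\}$. Both alternatives of Lemma~\ref{lem:centre} contradict Condition~\ref{c:ratio}, so this factor is $\pm F_0$. Taking residuals shows that the competitor's group factor for variable $j$ is $\pm F_{g(j)}$. The competitor is thus equivalent to the truth.

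Conversely, a unit vector $\xi$ whose residuals lie on $G$ independent lines defines a competitor with $\Psi=\Psi^*$ and general loadings $\ip{v_j}{\xi}$. If Condition~\ref{c:ratio} fails, there are three cases.
\begin{enumerate}
\item If $\cH=\emptyset$, every unit $\xi$ near $F_0$ qualifies. The $v_j$ span a hyperplane, so at most four such $\xi$ give the loadings $\pm a$.
\item If $\cH=\{h\}$, every unit vector in $\spn(F_0,F_h)$ is a centre.
\item Otherwise $\cH$ consists of two groups, whose distinct vectors we label $v_1,v_2$ and $v_3,v_4$. Then
$$\frac{v_1}{a_1-a_2}-\frac{v_3}{a_3-a_4}=\frac{v_2}{a_1-a_2}-\frac{v_4}{a_3-a_4}$$
is a centre, as it merges the lines of $v_1,v_3$ and those of $v_2,v_4$.
\end{enumerate}
In the last two cases we obtain a unit centre $\xi\neq\pm F_0$. Its lines are independent by Lemma~\ref{lem:centre}, and its loadings differ from $\pm a$ because the $v_j$ span $E$. \qed

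\subsection{Proof of Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:finite}}\label{app:nec}

Condition~\ref{c:ratio} is necessary by Theorem~\ref{thm:rot}. We take the other three in turn.

\paragraph{Condition~\ref{c:size}.}
Let $t\neq1$ be close to $1$. If $n_g=1$, multiply the group loading by $t$ and divide the correlations of $F_g$ with the other factors by $t$. If $n_g=2$ and $F_g$ is uncorrelated with the others, multiply the two group loadings by $t$ and $1/t$. In both cases the off-diagonal covariances are unchanged and $\Psi$ changes.

\paragraph{Condition~\ref{c:lin}.}
Let $(\theta,\sigma)$ solve \eqref{eq:lin} with $\theta\neq0$. For distinct $g,h\in\cH$ we have $\sigma_g\theta_g=\sigma_g\sigma_h\phi_{gh}=\sigma_h\theta_h$. Let $q$ be the common value of $\sigma_g\theta_g$ on $\cH$, with $q=0$ if $\cH=\emptyset$. For small $t$, put
$$\rho=(1-qt^2)^{1/2},\qquad c_j=\rho a_j+t\theta_{g(j)},\qquad
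\beta_j=\begin{cases}\rho-t\sigma_{g(j)}a_j,&g(j)\in\cH,\\ 1,&g(j)\notin\cH.\end{cases}$$
If $i\in\B_g$, $j\in\B_h$ and the pair $(g,h)$ occurs in \eqref{eq:lin}, then $1-\rho^2=t^2\sigma_g\theta_g$ gives
$$\ip{v_i}{v_j}-c_ic_j=(\rho-t\sigma_ga_i)(\rho\phi_{gh}-t\theta_ga_j).$$
The first factor is $\beta_i$. If $h\in\cH$, then $\theta_g=\sigma_h\phi_{gh}$ and the second factor is $\phi_{gh}\beta_j$. If $h\notin\cH$, the second factor is constant on $\B_h$. The left side is also constant on blocks with $g,h\notin\cH$, and a diagonal block with $n_g=2$ contains only one covariance. Hence \eqref{eq:build} holds with the true clusters, where we set $\Gamma_{gg}=1$ if $n_g=1$. As $t\to0$, $\beta_j\to1$ and $\Gamma_{gh}\to\phi_{gh}$, so $\Gamma$ is positive definite for small $t$.

If $\cH\neq\emptyset$, then $c=\pm a$ would force $\rho=\pm1$ and then $t\theta=0$. If $\cH=\emptyset$, then $c=a+t\theta$. In either case $c\neq\pm a$ for small $t\neq0$.

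\paragraph{Condition~\ref{c:regroup}.}
Let $(\T,\xi)$ satisfy (R1) and (R2), with all $\pi_g\neq0$. Put $c_j=\ip{v_j}{\xi}$ and $u_j=v_j-c_j\xi$. By Lemma~\ref{lem:centre}, the new clusters lie on $G-|\T|$ independent lines, with unit vectors $f_l$, say. Define $\beta_j$ by
$$u_j=\beta_jf_l\quad\text{in new cluster }l,\qquad u_j=\beta_j\eta+e_g\quad\text{for }j\in\B_g,\ g\in\T,$$
and put $\beta_j=0$ for the remaining variables, which have $u_j=0$.

Form the Gram matrix of the $f_l$ together with one copy of $\eta$ for each $g\in\T$. Add $\|e_g\|^2/\pi_g$ to the diagonal entry of each $g\in\T$, and add an arbitrary number $L_j$ to the diagonal entry of each new cluster $\{j\}$ of size one. Call the result $\Gamma(L)$. By (R2), $e_g$ is orthogonal to $\eta$ and to every $u_j$ with $j\notin\B_g$. Hence the matrices $\Gamma(L)$ are exactly the solutions of \eqref{eq:build} for these $c$, $\beta$ and clusters.

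Delete the clusters of size one from $\Gamma(L)$. In what remains, the block of the $f_l$ is positive definite, and its Schur complement is the matrix in (R3). Since the $L_j$ may be taken arbitrarily large,
\begin{equation}\label{eq:schur}
\Gamma(L)\text{ is positive definite for some }L\quad\Longleftrightarrow\quad\text{(R3) holds.}
\end{equation}
A regrouping therefore yields a competitor. We have $c\neq\pm a$ because $\xi\neq\pm F_0$ and the $v_j$ span $E$. \qed

\paragraph{Proof of Proposition~\ref{prop:finite}.}
Apply Lemma~\ref{lem:centre} to the groups outside $\T$. In alternative (i), $\Pi=\spn(F_0,F_h)$, and (R2) says that $\phi_{gk}=\phi_{gh}\phi_{hk}$ for $g\in\T$ and $k\neq g$. Condition~\ref{c:size} gives $\phi_{gh}\neq0$. Then $\theta_k=\phi_{hk}$, $\sigma_h=1$ and $\sigma_g=1/\phi_{gh}$ solve \eqref{eq:lin}, contrary to Condition~\ref{c:lin}. So (ii) holds, which gives the bounds on $r_g$ and $|\cH\setminus\T|$.

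For $g\in\T$, the vector $F_g-e_g$ lies in $\Pi\subset\spn(F_0,F_h:h\notin\T)$ and is orthogonal to $F_0$. By (R2) it is the projection of $F_g$ on the span of the other group factors, and it is nonzero by Condition~\ref{c:size}. Finally, $F_0\notin\spn(v_k,v_l)$ when $g(k)\neq g(l)$, so this plane meets $\Pi$ in at most a line. \qed

\subsection{Auxiliary Lemmas}\label{app:links}

Fix a competitor. Let $c$ be its vector of general loadings and $b_j$ the group loading of variable $j$, possibly zero. Its clusters are the nonempty supports of its group columns. Put $M=(\ip{v_i}{v_j})$ and $\Delta=\Psi-\Psi^*$, so that $\Lambda\Phi\Lambda^\top=M-\Delta$. Variable $j$ is \emph{moved} if $\Delta_{jj}\neq0$. As in the argument of \citet{anderson1956}, we use the fact that $\Delta$ cannot affect covariances between disjoint sets of variables. We apply it to contrasts of at most two variables.

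Write $x\equiv x'$ if $x-x'\in\mathbb R^J$ is constant on every true cluster. For $y\in\mathbb R^J$, let $z_y=\sum_jy_jv_j$. Then $(My)_j=\ip{v_j}{z_y}$ and $\ip{F_0}{z_y}=a^\top y$, so $My\equiv(a^\top y)a$. The definitions of $m$ and $\cH$ give
\begin{equation}\label{eq:support}
x\equiv ta,\ t\neq0\quad\Longrightarrow\quad |\operatorname{supp}x|\geq m,\ \text{ and }\operatorname{supp}x\text{ meets }\B_g\text{ for all }g\in\cH.
\end{equation}

A \emph{link} is a nonzero vector $y$ of one of two kinds. Either it is supported on one variable $j$ with $b_j=0$, or it is supported on two variables $k,l$ of one competitor cluster and satisfies $b_ky_k+b_ly_l=0$. A link cancels the competitor's group factors, so
\begin{equation}\label{eq:link}
My=(c^\top y)c+\Delta y .
\end{equation}
It is a \emph{null link} if $c^\top y=0$. Otherwise we scale it so that $c^\top y=1$, call it a \emph{unit link}, and put $\rho_y=a^\top y$. For unit links $y,y'$,
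\begin{equation}\label{eq:unit}
\Delta y\equiv\rho_ya-c,\qquad M(y-y')=\Delta(y-y')\equiv(\rho_y-\rho_{y'})a .
\end{equation}
The competitor is \emph{regular} if $\rho_y$ is the same for all unit links.

\begin{lemma}\label{lem:null}
Assume Condition~\ref{c:size} and $|\cH|\geq2$. Let $y$ be a null link, and suppose that $m\geq3$ or that $y$ is supported in one true cluster. Then $y$ is supported on two unmoved variables $k,l$ with $v_k=v_l$.
\end{lemma}

\begin{proof}
We have $\Delta y=My\equiv(a^\top y)a$. By \eqref{eq:support}, $a^\top y=0$, and so $My\equiv0$. Suppose that $z_y\neq0$. Then the support of $My$ is a nonempty union of true clusters contained in the support of $y$. So $y$ is supported on a true cluster $\B_g$ of size two, and $z_y$ is a nonzero multiple of $F_g$ orthogonal to all the other factors. This contradicts Condition~\ref{c:size}. Hence $z_y=0$ and $\Delta y=0$, which gives the claim.
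\end{proof}

\begin{lemma}\label{lem:regular}
Assume Conditions~\ref{c:size} and~\ref{c:lin}. Suppose that a unit link exists, that $\Delta y\equiv0$ for all unit links, and that $\Delta y=0$ for all null links. Then $c_j=\ip{v_j}{\xi}$ for a nonzero vector $\xi=\rho F_0+w$ with $w\perp F_0$. Let $\T$ be the set of $g$ such that $\B_g$ is the support of a link with $\Delta y\neq0$. Then:
\begin{enumerate}
\item[(i)] For $g\in\T$, $\B_g$ is a two-variable cluster of both models. Its unit link $y$ satisfies $z_y-\xi=\sigma_gF_g-w$, where $\sigma_g=\sum_jy_j$. This vector is nonzero and orthogonal to $F_h$ for all $h\neq g$.
\item[(ii)] Every other link satisfies $\Delta y=0$ and $z_y=(c^\top y)\xi$. Thus, outside the clusters in $\T$, the residuals on $\xi$ vanish when $b_j=0$ and lie on one line within each competitor cluster, and a moved variable is a competitor cluster by itself.
\item[(iii)] If $w=0$, the competitor is equivalent to the truth.
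\item[(iv)] If $w\neq0$, there is $h\in\cH\setminus\T$ such that $w$ is not a multiple of $F_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition~\ref{c:lin} implies $\cH\neq\emptyset$. By \eqref{eq:unit}, $c\equiv\rho_ya$ for each unit link, so all $\rho_y$ equal one number $\rho$, and $c_j=\rho a_j+\theta_{g(j)}$ for some $\theta$. Choose $w\in\spn(F_1,\ldots,F_G)$ with $\ip{F_h}{w}=\theta_h$. Then $\xi\neq0$ because $c\neq0$. Equation \eqref{eq:link} becomes
\begin{equation}\label{eq:xi}
\ip{v_j}{z_y-(c^\top y)\xi}=(\Delta y)_j .
\end{equation}

Let $y$ be a link with $\Delta y\neq0$. It is a unit link, and the support of $\Delta y$ is a union of true clusters. So $y$ is supported on a true cluster $\B_g=\{k,l\}$, and both variables are moved. A third variable $j$ in their competitor cluster would give a link on $\{k,j\}$ that is not annihilated by $\Delta$, although $\{k,j\}$ is not a true cluster. Hence $\B_g$ is a competitor cluster. As $z_y=\rho F_0+\sigma_gF_g$, (i) and (ii) follow from \eqref{eq:xi}.

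Let $w=0$. Then $\T=\emptyset$ by (i) and Condition~\ref{c:size}. The residual of $v_j$ on $\xi$ is $F_{g(j)}$. By (ii), all $b_j\ne0$ and each competitor cluster lies within a true cluster. There are at most $G$ of them, so the two partitions agree. No cluster has size one, so $\Delta=0$. A unit link gives $1=c^\top y=\rho^2$, so $c=\pm a$. Comparing the entries of $M-cc^\top$ in the two models proves (iii).

Let $w\neq0$, so that $\theta\neq0$. By (i), $\theta_h=\sigma_g\phi_{gh}$ for $g\in\T$ and $h\neq g$. If also $w=\sigma_gF_g$ for every $g\in\cH\setminus\T$, then $\theta$ solves \eqref{eq:lin}. This contradicts Condition~\ref{c:lin} and proves (iv).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b) and (c)}\label{app:main}

Assume Conditions~\ref{c:ratio}--\ref{c:regroup}. Condition~\ref{c:ratio} gives $m\geq\sum_g(r_g-1)\geq3$, so Lemma~\ref{lem:null} applies to every null link. If $m\geq5$, then \eqref{eq:support} and \eqref{eq:unit} show that every competitor is regular, since $\Delta(y-y')$ has at most four nonzero entries. Steps 1 and 2 show, for any $m$, that a regular competitor is equivalent to the truth. This proves (b). Steps 3 and 4 prove (c).

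We use the following consequence of Lemma~\ref{lem:null}.
\begin{enumerate}
\item[($*$)] Suppose that a set $W$ of variables meets the support of every unit link. Then every variable outside $W$ has $b_j\neq0$. Two variables outside $W$ that share a competitor cluster are unmoved and have the same vector $v_j$.
\end{enumerate}
In this situation there are at most $G+|W|$ distinct vectors $v_j$. Hence $|W|\geq3$. In particular, a unit link exists.

\paragraph{Step 1: Lemma~\ref{lem:regular} applies to a regular competitor.}
By \eqref{eq:unit}, $\Delta y\equiv\Delta y'$ for all unit links. If these vectors are not $\equiv0$, there are $i,j$ in one true cluster with $(\Delta y)_i\neq(\Delta y)_j$ for every unit link $y$. Then $W=\{i,j\}$ meets the support of every unit link, which is impossible.

\paragraph{Step 2: a regular competitor is equivalent to the truth.}
By Lemma~\ref{lem:regular}(iii), it suffices to construct a regrouping when $w\neq0$. The competitor has at most $G-|\T|$ clusters outside $\T$, so $\xi$ is a centre of the groups outside $\T$ by Lemma~\ref{lem:regular}(ii). These groups meet $\cH$ by Lemma~\ref{lem:regular}(iv). They cannot include all of $\cH$, by Lemma~\ref{lem:centre} and Condition~\ref{c:ratio}. Hence $\T\cap\cH$ is a nonempty proper subset of $\cH$.

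Lemma~\ref{lem:centre} also shows that $\Pi=\spn(F_0,\xi)$ lies in $\spn(F_0,F_h:h\notin\T)$. Let $y$ be the unit link on $\B_g$ for some $g\in\T$. Then $z_y-\xi\perp\Pi$ by Lemma~\ref{lem:regular}(i), and so
$$1=c^\top y=\ip{z_y}{\xi}=\|\xi\|^2,\qquad \sum_{j\in\B_g}y_j\ip{v_j}{\eta}=\ip{z_y}{\eta}=0 .$$
Moreover, $\sigma_gF_g=w+(z_y-\xi)$ is an orthogonal decomposition with $0\neq w\in\Pi$. Therefore $\sigma_g\neq0$ and $e_g=(z_y-\xi)/\sigma_g$, which gives (R2).

We next compare the competitor's group loadings with the numbers $\beta_j$ of Appendix~\ref{app:nec}. Put $u_j=v_j-c_j\xi$.
\begin{itemize}
\item Outside $\T$ there are exactly $G-|\T|$ residual lines, so each competitor cluster has a line of its own. In a cluster of size at least two the variables are unmoved, so $\ip{u_i}{u_j}=b_ib_j\neq0$ for all $i,j$ in it. Thus these clusters are the new clusters of $\xi$, and on each of them $b$ is a nonzero multiple of $\beta$.
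\item Let $g\in\T\cap\cH$ and $\B_g=\{i,j\}$. Here $\beta_i=\ip{v_i}{\eta}$, and $\beta_i-\beta_j=(a_i-a_j)\ip{F_0}{\eta}\neq0$. Both $(\beta_i,\beta_j)$ and $(b_i,b_j)$ are nonzero and orthogonal to $(y_i,y_j)$. They are therefore proportional, and $\pi_g\neq0$.
\item Let $g\in\T\setminus\cH$ and $\B_g=\{i,j\}$. Then $v_i=v_j$ and $\sigma_g\ip{v_i}{\eta}=0$, so $u_i=u_j=e_g$. This vector is orthogonal to all other residuals, so the competitor's factor on $\B_g$ is uncorrelated with its other factors. We may reset $b_i=b_j=\|e_g\|$ without changing any off-diagonal covariance, and regard $\B_g$ as one more new cluster.
\end{itemize}
Hence $(\T\cap\cH,\xi)$ satisfies (R1) and (R2), with all $\pi_g\neq0$. Rescale the competitor's group factors so that their loadings are the $\beta_j$. Their covariance matrix is positive definite and solves \eqref{eq:build}, so it is some $\Gamma(L)$. By \eqref{eq:schur}, (R3) holds. This contradicts Condition~\ref{c:regroup}.

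\paragraph{Step 3: an irregular competitor moves between one and eight variables.}
By \eqref{eq:unit}, $\Delta\neq0$. No unit link $y$ has $\Delta y\equiv0$. Indeed, we could otherwise choose $y'$ with $\rho_{y'}\neq\rho_y$ and obtain $\Delta y'\equiv(\rho_{y'}-\rho_y)a$, contrary to \eqref{eq:support} and $m\geq3$.

Modulo $\equiv$, all the vectors $\Delta y$ lie in $\spn(a,c)$, which has dimension at most two. The contrasts $x\mapsto x_i-x_j$ within true clusters all vanish only when $x\equiv0$. We can therefore choose two such contrasts so that, for each unit link $y$, at least one is nonzero on $\Delta y$. The set $W$ of the at most four variables involved meets the support of every unit link.

Suppose that $p$ true clusters are contained in $W$ and that $p'$ further ones meet it, so that $2p+p'\leq4$. By ($*$), the competitor clusters cut each of the $G-p$ nonempty sets $\B_g\setminus W$ into $k_g\geq1$ pieces, with $\sum_gk_g\leq G$. Thus $\sum_g(k_g-1)\leq p$. Each moved variable outside $W$ is a piece by itself. If $k_g\geq2$, the set $\B_g\setminus W$ holds at most $k_g\leq2(k_g-1)$ moved variables. If $k_g=1$, it holds at most one, and it can hold one only if $\B_g$ meets $W$. Hence at most $2p+p'\leq4$ variables outside $W$ are moved.

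\paragraph{Step 4: the decision procedure.}
Conditions~\ref{c:ratio}--\ref{c:lin} are checked by counting and linear algebra. Condition~\ref{c:regroup} is checked on the candidates of Proposition~\ref{prop:finite}, for which $\xi$ and $\eta$ have rational directions and the matrix in (R3) is rational. If all four conditions hold, it remains to look for a competitor with between one and eight moved variables.

Such a competitor exists if and only if there are a diagonal $\Delta\neq0$ with at most eight nonzero entries and a vector $y$ with at most two nonzero entries that satisfy the following, where $A=M-\Delta$ and $R=A-Ayy^\top A$:
\begin{itemize}
\item $y^\top Ay=1$, and $R$ is positive semidefinite;
\item the number of lines spanned by the nonzero rows of $R$ equals the rank of $R$ and is at most $G$.
\end{itemize}
For necessity, take $y$ to be a unit link, so that $Ay=c$. For sufficiency, $R$ is the Gram matrix of vectors lying on at most $G$ independent lines, which gives \eqref{eq:build} with $c=Ay$.

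There are polynomially many choices of the two supports. For each choice, the requirements depend only on the signs of the entries of $\Delta$, of $y^\top Ay-1$, and of the entries, the $2\times2$ minors and the characteristic polynomial coefficients of $R$. These are polynomially many polynomials of degree $O(J)$ in at most ten unknowns, and they can be computed in polynomial time. For a fixed number of unknowns, the realisable sign patterns of a family of rational polynomials can be listed in time polynomial in their number, degree and bit size \citep[Chapter~13]{basu2006}. This completes the proof. \qed

\begin{remark}\label{rmk:ineq}
The competitor built from $\Gamma(L)$ has $\psi_i=\psi_i^*-\|e_g\|^2(\beta_i/\beta_j-1)$ when $\B_g=\{i,j\}$ and $g\in\T$. It has $\psi_j=\psi_j^*-\beta_j^2L_j$ on new clusters of size one, and its other unique variances are the true ones. Step 2 reduces every inequivalent regular competitor to this form. Hence, if unique variances must be positive, parts (a) and (b) of Theorem~\ref{thm:main} hold once a regrouping is also required to satisfy $\psi^*_i>\|e_g\|^2(\beta_i/\beta_j-1)$ for both orderings of each such pair, and to make $\Gamma(L)$ positive definite at $L_j=\psi_j^*/\beta_j^2$.
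\end{remark}

\subsection{Proof of Theorem~\ref{thm:generic}}\label{app:generic}

For the first assertion we may assume Condition~\ref{c:size}, and we show that Condition~\ref{c:lin} fails. For $G=1$, see Remark~\ref{rmk:lin}. For $G=2$ and $n_1=2$, take $\theta=(\phi_{12},1)$ and $\sigma=(1/\phi_{12},1)$. For three clusters of size two, take
$$\theta=(\phi_{12}\phi_{13},\ \phi_{12}\phi_{23},\ \phi_{13}\phi_{23}),\qquad \sigma=(\phi_{23},\ \phi_{13},\ \phi_{12}).$$
Here $\theta\neq0$, because Condition~\ref{c:size} makes at least two of the correlations nonzero.

Under the assumptions of the second assertion, $\cH$ contains all groups, $m=J-G\geq4$, and Conditions~\ref{c:ratio} and~\ref{c:size} hold. There are two groups $g,h$ and two indices $k$ for which \eqref{eq:lin} gives $\sigma_g\phi_{gk}=\sigma_h\phi_{hk}$. For $G=2$, use both indices. For $G=3$, choose $h$ with $n_h\geq3$ and use the indices other than $g$. For $G\geq4$, use two indices other than $g,h$. Nonsingularity gives $\sigma_g=\sigma_h=0$ and hence $\theta=0$, so Condition~\ref{c:lin} holds.

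By Proposition~\ref{prop:finite}, a regrouping would require all $n_g=2$, hence $G\geq4$ and $|\T|\geq2$. For distinct $g,h\in\T$, (R2) shows that $e_g$ and $e_h$ are orthogonal, and that they are nonzero multiples of vectors in the basis dual to $F_1,\ldots,F_G$. An entry of the inverse of $(\phi_{gh})_{g,h\ge1}$ then vanishes, and so does a minor. Thus Condition~\ref{c:regroup} holds.

By Steps 1 and 2 of Appendix~\ref{app:main}, it remains to exclude irregular competitors when $m=4$. The cluster sizes are then $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$. For an irregular competitor, \eqref{eq:unit} shows that the unmoved variables of a true cluster share a ratio. So each true cluster has at most one unmoved variable, and the vectors of the unmoved variables are independent.

Let $x\neq0$ satisfy $\Lambda^\top x=0$ and $a^\top x=0$. Then $Mx=\Delta x\equiv0$. This vector is nonzero, since otherwise $x$ would be a linear dependence among unmoved variables. Suppose that the support of $x$ meets $s_1$ true clusters and contains $s_2$ of them. Then $s_2\geq1$. The nonzero vector $z_x$ is a combination of $s_1$ group factors and is orthogonal to $G-s_2$ group factors. Nonsingularity therefore gives
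\begin{equation}\label{eq:count}
s_1+s_2>G .
\end{equation}

If three rows of $\Lambda$ were dependent, we could take $x$ with at most three nonzero entries, and $a^\top x=0$ would follow from \eqref{eq:support}. Then $s_1+s_2=2$ for the sizes $(3,3)$, and $s_1+s_2\leq3$ for the other sizes, contrary to \eqref{eq:count}. So any three rows are independent. However the variables with $b_j=0$ are assigned to group factors, no factor can then have more than two variables. Since $J\geq2G$, this leaves only the sizes $(2,2,2,2)$, with a competitor that has four clusters of size two.

The four links are unit links, by Lemma~\ref{lem:null}. By \eqref{eq:support}, two links with different $\rho_y$ together meet all four true clusters. Take such a pair, with $y$ meeting $\B_1,\B_2$ and $y'$ meeting $\B_3,\B_4$. Every link differs in $\rho$ from $y$ or from $y'$, so it lies in $\B_3\cup\B_4$ or in $\B_1\cup\B_2$. Hence there is a second link $y''$ in $\B_1\cup\B_2$, and $\rho_{y''}=\rho_y$. For $x=y-y''$ we have $s_1=s_2=2$, contrary to \eqref{eq:count}. \qed

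\subsection{Proof of Theorem~\ref{thm:local}}\label{app:local}

Competitors near the truth have the true clusters, and only finitely many are equivalent to it. So (i) implies (ii).

\paragraph{(ii) implies (iii).}
The competitors of Appendix~\ref{app:nec} for Conditions~\ref{c:size} and~\ref{c:lin} converge to the truth, so both conditions hold. Suppose that Condition~\ref{c:thin} fails, with $\cH=\{1,2\}$ and $z=F_0+\sigma_1F_1-\sigma_2F_2$. If $g\in\cH$ has $r_g=3$, then $F_g$ is orthogonal to all repeated vectors, and we take $\sigma_g=0$.

For small $t\neq0$, choose $\rho_1=\rho_2+t$ near $1$ with $\rho_1\rho_2+t^2\sigma_1\sigma_2\phi_{12}=1$, and put $x_g=\rho_gF_0+t\sigma_gF_g$. Then $x_1-x_2=tz$ and $\ip{x_1}{x_2}=1$. Define
$$c_j=\ip{v_j}{x_1}\quad(j\notin\B_1),\qquad c_j=\ip{v_j}{x_2}\quad(j\notin\B_2).$$
The two expressions agree on repeated vectors, which include all vectors outside $\B_1\cup\B_2$.

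For $i\in\B_1$, the vector $v_i-c_ix_1$ lies on the line of $\spn(F_0,F_1)$ orthogonal to $x_2$. Write it as $\beta_if_1$, where the unit vector $f_1$ tends to $F_1$ and $\beta_i\to1$ as $t\to0$. Then
$$\ip{v_i}{v_j}-c_ic_j=\beta_i\ip{f_1}{v_j}\qquad\text{if }j\notin\B_1\text{ or }v_j\text{ is repeated.}$$
The symmetric formula holds for $\B_2$. With $\beta_j=1$ elsewhere, these formulas give \eqref{eq:build} for the true clusters on every block except possibly the diagonal blocks of $\B_1$ and $\B_2$. For $\B_1$, and likewise for $\B_2$, there are three cases.
\begin{itemize}
\item If $n_1=2$, there is only one covariance to fit.
\item If $n_1\geq3$ and $r_1=2$, every covariance in the block involves its one repeated vector, and the formula applies.
\item If $n_1=r_1=3$, then $f_1=F_1$ and the other blocks involving $\B_1$ vanish. We may then choose the three $\beta_i$ afresh, near $1$, to fit the three covariances with $\Gamma_{11}=1$.
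\end{itemize}
In all cases $\Gamma_{gh}\to\phi_{gh}$, so we obtain competitors converging to the truth. Up to additive constants, $c$ equals $\rho_2a$ on $\B_1$ and $\rho_1a$ on $\B_2$. Hence $c\neq\pm a$, contrary to (ii).

\paragraph{(iii) implies (i).}
Condition~\ref{c:lin} gives $|\cH|\geq2$. Take a competitor with the true zero pattern. Each link lies in one true cluster, so Lemma~\ref{lem:null} applies. It follows that any two variables of a true cluster with different ratios contain the support of a unit link.

Suppose that the competitor is regular. For each unit link $y$ there is a unit link $y'$ in a different true cluster, and $\Delta y\equiv\Delta y'$ forces $\Delta y\equiv0$. So Lemma~\ref{lem:regular} applies. Every $h\in\cH\setminus\T$ carries a unit link with $z_y=\xi$, so $w$ is a multiple of $F_h$. By Lemma~\ref{lem:regular}(iv), $w=0$, and the competitor is equivalent to the truth.

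Suppose that it is irregular. By \eqref{eq:support} and \eqref{eq:unit}, two unit links with different $\rho_y$ together meet every cluster in $\cH$. Hence $\cH=\{1,2\}$, say, the unit links in $\B_g$ share a value $\rho_g$ for $g=1,2$, and $\rho_1\neq\rho_2$. For any unit links $y$ in $\B_1$ and $y'$ in $\B_2$, put
$$z=z_y-z_{y'}\in\spn(F_0,F_1,F_2).$$
Then $\ip{z}{F_0}=\rho_1-\rho_2\neq0$, and $z$ is orthogonal to $v_j$ for every $j$ outside the two supports. Such a vector cannot be orthogonal to two distinct vectors of one cluster. Therefore, whenever two variables with different ratios are removed from $\B_1$, the remaining variables share a ratio.

If $n_1\geq4$, remove such a pair $i,j$ and let $\alpha$ be the remaining ratio, with $a_i\neq\alpha$, say. Removing instead $i$ and one of the remaining variables shows that $a_j=\alpha$. Thus, for any $n_1$, either all but one of the variables in $\B_1$ share a ratio, or $n_1=r_1=3$.

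In the latter case, fix $y'$, take two different variables of $\B_1$, and for each choose a unit link in $\B_1$ that avoids it. The two resulting vectors $z$ are orthogonal to different vectors of $\B_1$, so they differ. Their difference is a nonzero multiple of $F_1$, and by \eqref{eq:unit} it is orthogonal to all $v_j$ outside $\B_1$. So $F_1$ is uncorrelated with the other factors. Hence group $1$ is thin in both cases, and so is group $2$.

Finally, choose each of $y$ and $y'$ with support inside a pair of variables with different ratios. Every repeated vector then occurs outside the two supports, so $z$ is orthogonal to all repeated vectors. This contradicts Condition~\ref{c:thin}. \qed

\end{document}
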